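\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\TSP}{TSP}

\title{A $2$-Approximation for Minimum Spanning Tree Interdiction\\
and Its Profit and Budget Versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimum spanning tree (MST) interdiction, every edge of a multigraph has a
weight and a removal cost, and one removes edges within a budget to make the MST
of the remaining graph as heavy as possible. The approximation factor for this
problem has been lowered from $14$ (Zenklusen) to $4$ (Linhares and Swamy), and
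recently to $2+\epsilon$, in time $N^{O(1/\epsilon)}$ on inputs of size $N$
(Luo, Wang, Wang, and Yu). For the profit version, which counts only the
\emph{increase} in MST weight, and for the budget version, which asks for the
cheapest way to cause a given increase, the best known factors are $O(\log n)$.

We give deterministic polynomial-time $2$-approximations for all three problems.
Assuming the Small Set Expansion Hypothesis and $\mathrm{P}\neq\mathrm{NP}$, no
smaller constant is achievable for any of them. We also obtain a
$4$-approximation for metric TSP interdiction.
\end{abstract}

\section{Introduction}

An interdiction problem asks how much damage an adversary with limited resources
can do to the optimal value of an optimization problem. An instance of
\emph{MST interdiction} consists of a connected loopless multigraph $G=(V,E)$
with $n\geq 2$ vertices and $m$ edges, weights $w:E\to\mathbb{Z}_{\geq0}$, costs
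$c:E\to\mathbb{Z}_{>0}$, and a budget $B\in\mathbb{Z}_{>0}$. Write $\val(R)$ for
the weight of an MST of $G-R$, with $\val(R)=\infty$ if $G-R$ is disconnected.
The task is to maximize $\val(R)$ over all \emph{interdiction sets}, that is,
sets $R\subseteq E$ with $c(R)\leq B$. We denote the maximum by $\OPT$. A
minimum cut computation detects and solves the case $\OPT=\infty$, so we exclude
it.

Frederickson and Solis-Oba~\cite{FS99} gave an $O(\log m)$-approximation. The
first constant factor, $14$, is due to Zenklusen~\cite{Zen15}, who solved a
Lagrangian relaxation by submodular function minimization and extracted an
interdiction set from an over-budget solution. Linhares and Swamy~\cite{LS17}
improved the extraction step and reached the factor $4$. They also showed that
no factor below $3$ can be proved against this relaxation. Recently, Luo, Wang,
Wang, and Yu~\cite{LWWY26} combined that rounding with cut enumeration to obtain
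a $(2+\epsilon)$-approximation in time $N^{O(1/\epsilon)}$, where $N$ is the
input size. From a result of Aissi, Attias, Chen, and Ravi~\cite{AACR22}, they
deduced that every constant factor below $2$ is NP-hard under the Small Set
Expansion Hypothesis (SSEH).

These constant-factor guarantees credit the interdictor with the weight
$\val(\emptyset)$ that is present before anything is removed. If
$\OPT\leq2\val(\emptyset)$, then even the empty set meets them. The actual damage
is
\[
\inc(R)=\val(R)-\val(\emptyset).
\]
The \emph{profit version} maximizes $\inc(R)$ over interdiction sets. The
\emph{budget version} minimizes $c(R)$ subject to $\inc(R)\geq\Delta$, for a
given $\Delta\in\mathbb{Z}_{>0}$. Ostrovsky, Rabani, and Siman Tov~\cite{ORS25}
gave $O(\log n)$-approximations for both, and showed by example that the
algorithms of~\cite{Zen15,LS17} can perform poorly on the profit version. To our
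knowledge, no constant factor was known for either version.

\subsection{Our results and techniques}

Our main result attains the factor $2$ itself, and does so for the increase.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that returns an interdiction
set $R$ with
\[
\val(R)\geq\frac{\OPT+\val(\emptyset)}{2}.
\]
It is thus a $2$-approximation both for MST interdiction and for its profit
version.
\end{theorem}

The same tools apply to the budget version. It contains the minimum $k$-cut
problem: give all edges weight $0$, add a spanning tree of prohibitively
expensive edges of weight $1$, and set $\Delta=k-1$. The next theorem therefore
extends the factor $2$ for $k$-cut~\cite{SV95}, which is the best possible
constant under SSEH~\cite{Man18}.

\begin{theorem}\label{thm:budget}
The budget version has a deterministic polynomial-time $2$-approximation.
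\end{theorem}

Through a reduction from~\cite{Zen15}, Theorem~\ref{thm:main} also improves the
factor $4+\epsilon$ of~\cite{LWWY26} for interdicting traveling salesman tours.

\begin{theorem}\label{thm:tsp}
Metric TSP interdiction has a deterministic polynomial-time $4$-approximation.
\end{theorem}

We build on the Lagrangian approach of~\cite{Zen15}. As in~\cite{LS17}, we round
between two nested Lagrangian optima along the laminar family of connected
components. From~\cite{LWWY26} we take the idea of first removing a guessed edge
set, which we call a \emph{seed}, whose value pays for the additive error of the
rounding. Two difficulties remain.

First, the additive error of the known roundings is the largest relevant edge
weight, which may far exceed the optimal increase. We instead let a removed edge
$e$ reappear with weight $w(e)+\tau$, where $\tau$ is just large enough not to
affect a fixed optimal solution, and give a rounding whose error is only $\tau$.
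It places the two halves of each edge on a circle, in an order compatible with
the laminar family, and selects those in a random arc. The errors at different
weight levels then telescope.

Second, the seed must not waste any budget. In~\cite{LWWY26}, an expensive cut
of the optimum is found by enumerating near-minimum cuts, and otherwise a cheap
substitute is bought. Paying for the substitute causes the $\epsilon$ in their
guarantee. We use a different dichotomy. If the optimum is far from optimal for
the Lagrangian problem, then this gap already pays for the rounding error. If it
is close, then an optimal dual solution yields a spanning forest that meets a
useful cut of the optimum in at most four edges, and this cut can be guessed
exactly. As in partial enumeration for knapsack~\cite{Sah75}, a constant number
of guesses suffices.

The running times are polynomials of large degree, which we have not tried to
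reduce.

\subsection{Further related work}

Engelberg, K\"onemann, Leonardi, and Naor~\cite{EKLN07} gave a
$2$-approximation for budgeted graph disconnection, a special case of MST
interdiction with two distinct weights. Aissi et al.~\cite{AACR22} studied a
model in which weights are raised in unit steps at a linear cost. There they
achieve half of the optimal increase minus one, and the factor $2$ for reaching
a target. Exact algorithms for MST interdiction are given in~\cite{WF24}.

Finding a cut through a tree that crosses it only a few times is a technique of
Karger~\cite{Kar00}, extended to $k$-cuts in~\cite{Tho08,CQX20}. For
connectivity interdiction, near-minimum cuts under modified weights are
enumerated in~\cite{HOY24}, and a Lagrangian treatment is given in~\cite{CT26}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} introduces capped instances and their Lagrangian
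problem. Section~\ref{sec:outline} states our two tools and derives
Theorem~\ref{thm:main} from them. The algorithms behind the tools are described
in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}.
Sections~\ref{sec:budget} and~\ref{sec:tsp} prove Theorems~\ref{thm:budget}
and~\ref{thm:tsp}.

\section{Preliminaries}\label{sec:prelim}

By \emph{efficient} we mean deterministic and polynomial-time. Let
$x^+=\max\{x,0\}$ and $E_{\leq t}=\{e\in E\mid w(e)\leq t\}$, and let
$\sigma(F)$ be the number of components of $(V,F)$. Consider weights
$z:E\to[0,\infty]$ whose finite-weight edges connect $V$. By Kruskal's algorithm,
an MST for $z$ has $\sigma(\{e\mid z(e)\leq t\})-1$ edges heavier than $t$. Its
weight is therefore
\begin{equation}\label{eq:levels}
\phi(z)=\int_0^\infty\bigl(\sigma(\{e\mid z(e)\leq t\})-1\bigr)\,dt.
\end{equation}
The function $\sigma$ is supermodular, because $n-\sigma$ is a matroid rank
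function. Applying this at each \emph{level} $t$ gives
\begin{equation}\label{eq:super}
\phi(z\vee z')+\phi(z\wedge z')\geq\phi(z)+\phi(z'),
\end{equation}
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{definition}[Capped instance]
A \emph{capped instance} $(S,d)$ consists of a \emph{seed} $S\subseteq E$ with
$G-S$ connected, and \emph{caps} $d:E'\to\mathbb{Z}_{\geq0}$, where
$E'=E\setminus S$. For $X\subseteq E'$, let $w_X$ equal $\infty$ on $S$, $w+d$ on
$X$, and $w$ elsewhere. Let $G_t(X)=(V,\{e\mid w_X(e)\leq t\})$, and let
$\sigma_t(X)$ be its number of components. The \emph{gain} of $X$ is
\[
g(X)=\phi(w_X)-\val(S)
=\int_0^\infty\bigl(\sigma_t(X)-\sigma_t(\emptyset)\bigr)\,dt.
\]
\end{definition}

The gain is nondecreasing, satisfies $g(\emptyset)=0$, and is supermodular
by~\eqref{eq:super}. A \emph{cut at level $t$} is the set of edges of
$G_t(\emptyset)=(V,E_{\leq t}\setminus S)$ with exactly one endpoint in some set
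$W\subseteq V$.

For the analysis, fix an optimal solution $R^*$ of the problem at hand, with
$G-R^*$ connected. The \emph{delay} $d^*(e)$ of an edge $e$ is the least
$x\geq0$ such that the endpoints of $e$ are connected in
$(V,E_{\leq w(e)+x}\setminus R^*)$. Since $w(e)+d^*(e)$ is the weight of some
edge, every delay belongs to the set
\[
\mathcal{D}=\{w(f)-w(e)\mid e,f\in E,\ w(f)\geq w(e)\},
\]
which has at most $m^2$ elements. A capped instance is \emph{faithful} if
$S\subseteq R^*$ and $d(e)\geq d^*(e)$ for all $e\in R^*\setminus S$. In a
faithful instance we write $X^*=R^*\setminus S$.

Part~(iii) of the next lemma also appears in~\cite{ORS25}.

\begin{lemma}\label{lem:basic}
Let $(S,d)$ be a capped instance.
\begin{enumerate}
\item[(i)] $\val(S\cup X)\geq\val(S)+g(X)$ for all $X\subseteq E'$.
\item[(ii)] If $(S,d)$ is faithful, then $G_t(X^*)$ and
$(V,E_{\leq t}\setminus R^*)$ have the same components for all $t$, and
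$\val(R^*)=\val(S)+g(X^*)$.
\item[(iii)] If $C$ is a cut at level $t$ and $e\in C$, then
$\val(S\cup C)\geq\val(S)+t-w(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) holds because $\phi$ is nondecreasing. For~(ii), $G_t(X^*)$ arises from
$(V,E_{\leq t}\setminus R^*)$ by adding the edges $e\in X^*$ with
$w(e)+d(e)\leq t$. Their endpoints are already connected, as $d(e)\geq d^*(e)$.
Now apply~\eqref{eq:levels}. For~(iii), removing $C$ separates the endpoints of
$e$ at every level in $[w(e),t]$. It thus raises the integrand
in~\eqref{eq:levels} by at least one on this interval, and lowers it nowhere.
\end{proof}

For a capped instance and a \emph{price} $\lambda\geq0$, define
\[
\Lambda(\lambda)=\max_{X\subseteq E'}\bigl(g(X)-\lambda c(X)\bigr),
\qquad
\gamma_\lambda(X)=\Lambda(\lambda)-g(X)+\lambda c(X)\geq0.
\]
We call $\gamma_\lambda(X)$ the \emph{gap} of $X$. Sets of gap zero are
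\emph{maximizers} at price $\lambda$. As there are finitely many sets, a
maximizer at a price sufficiently close to $\lambda$ is also a maximizer at
$\lambda$. We use two standard facts about minimizing the submodular function
$\lambda c-g$.

\begin{enumerate}
\item[(F1)] At each price there is an inclusionwise smallest and an
inclusionwise largest maximizer, and both can be found efficiently. The function
$\Lambda$ is piecewise linear with at most $m$ breakpoints, which can be found
efficiently (\cite{FI03}; see also~\cite[Section~3]{Zen15}).

\item[(F2)] For a linear order $\pi$ of $E'$, let
$y^\pi(e)=g(P_e\cup\{e\})-g(P_e)$, where $P_e$ is the set of edges preceding $e$
in $\pi$. Given a rational price $\lambda$, one can efficiently find a set $\Pi$
of at most $m+1$ orders and a convex combination $y$ of the vectors $y^\pi$,
$\pi\in\Pi$, such that
\[
\sum_{e\in E'}\bigl(y(e)-\lambda c(e)\bigr)^+=\Lambda(\lambda).
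\]
This is the algorithmic form of Edmonds' min-max theorem~\cite{Edm70,GLS88}; see
Appendix~\ref{app:orders}.
\end{enumerate}

\section{Outline of our approach}\label{sec:outline}

Our first tool interpolates between two nested sets. It retains half of their
gain per unit of cost, up to an error that depends only on the caps.

\begin{theorem}\label{thm:round}
Consider a capped instance, sets $X_1\subsetneq X_2\subseteq E'$, and a number
$\tau$ with $d(e)\leq\tau$ for all $e\in U=X_2\setminus X_1$. For any rational
$\ell$ with $0\leq\ell<2c(U)$, one can efficiently find $X$ with
$X_1\subseteq X\subseteq X_2$, $c(X)\leq c(X_1)+\ell$, and
\[
g(X)\geq g(X_1)+\frac{\ell}{2}\cdot\frac{g(X_2)-g(X_1)}{c(U)}-\tau.
\]
\end{theorem}

Our second tool finds cuts inside an unknown set of small gap.

\begin{theorem}\label{thm:cuts}
Given a capped instance and a rational price $\lambda\geq0$, one can efficiently
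compute a list $\mathcal{L}$ of $O(m^2n^4)$ subsets of $E'$ with the following
property. Let $X\subseteq E'$ and $e\in X$. Let $I\subseteq[w(e),\infty)$ be an
interval of length greater than $\gamma_\lambda(X)/4$ such that, for all
$t\in I$, the endpoints of $e$ lie in different components of $G_t(X)$. Then
$\mathcal{L}$ contains a cut $C$ at some level $t\in I$ with
$e\in C\subseteq X$.
\end{theorem}

We postpone both proofs and first deduce Theorem~\ref{thm:main}. Let $S$ be an
interdiction set, $b=B-c(S)$, and $\tau\in\mathcal{D}$. By \emph{completing}
$(S,\tau)$ we mean the following procedure on the capped instance with seed $S$
and all caps equal to $\tau$.

Let $\lambda$ be the least price at which some maximizer costs at most $b$. It
exists because $\emptyset$ is a maximizer at large prices. Let $X_1$ and $X_2$
be the smallest and the largest maximizer at $\lambda$. Then
\[
c(X_1)\leq b<c(X_2).
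\]
Indeed, if $\lambda=0$, then $X_2=E'$, and $c(E')>b$ since $E$ is not an
interdiction set. If $\lambda>0$, then $X_2$ contains the maximizers at slightly
lower prices, which cost more than $b$. In particular, $\lambda$ is zero or a
breakpoint, so it can be found by~(F1). Apply Theorem~\ref{thm:round} with
$\ell=b-c(X_1)$ to obtain $X$, and output the interdiction set $S\cup X$.

\begin{lemma}\label{lem:complete}
If the capped instance is faithful, then the completion of $(S,\tau)$ satisfies
\[
\inc(S\cup X)\geq\frac{\inc(R^*)}{2}
+\frac{\inc(S)+\gamma_\lambda(X^*)-2\tau}{2}.
\]
\end{lemma}

\begin{proof}
Both $X_1$ and $X_2$ are maximizers, so
$g(X_2)-g(X_1)=\lambda c(X_2\setminus X_1)$. Hence
\begin{align*}
g(X)&\geq g(X_1)+\tfrac{\lambda}{2}\bigl(b-c(X_1)\bigr)-\tau
 &&\text{(Theorem~\ref{thm:round})}\\
&\geq\tfrac12\bigl(\Lambda(\lambda)+\lambda b\bigr)-\tau
 &&\text{(as $g(X_1)\geq0$)}\\
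&\geq\tfrac12\bigl(g(X^*)+\gamma_\lambda(X^*)\bigr)-\tau
 &&\text{(as $c(X^*)\leq b$).}
\end{align*}
By Lemma~\ref{lem:basic}, $\inc(S\cup X)\geq\inc(S)+g(X)$ and
$g(X^*)=\inc(R^*)-\inc(S)$. The claim follows.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
$\mathcal{S}_0=\{\emptyset\}$ and
$\mathcal{S}_1=\dots=\mathcal{S}_4=\emptyset$\;
\For{$i=0,\dots,4$}{
 \ForEach{$S\in\mathcal{S}_i$ and $\tau\in\mathcal{D}$}{
  Complete $(S,\tau)$ and record the result as a candidate.\;
  \If{$i<4$}{
   Compute the list $\mathcal{L}$ of Theorem~\ref{thm:cuts} for the instance
   and price of this completion.\;
   Add to $\mathcal{S}_{i+1}$ all sets $S\cup C$ with $C\in\mathcal{L}$ and
   $c(S\cup C)\leq B$.\;
  }
 }
}
\Return a candidate $R$ maximizing $\val(R)$\;
\caption{$2$-approximation for the profit version}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
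Algorithm~\ref{alg:main} considers $O((mn)^{16})$ seeds, so it is efficient, and
all its candidates are interdiction sets. Suppose that every candidate $R$ has
$\inc(R)<\inc(R^*)/2$. We construct seeds
$\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_4\subseteq R^*$ with
$S_i\in\mathcal{S}_i$.

Given $S_i$, let $\tau_i\in\mathcal{D}$ be the largest delay of an edge in
$R^*\setminus S_i$, or $0$ if there is no such edge. The capped instance for
$(S_i,\tau_i)$ is faithful. Let $\gamma_i$ be the gap of $X^*=R^*\setminus S_i$
at the price used to complete it. Our assumption and Lemma~\ref{lem:complete}
give
\begin{equation}\label{eq:fail}
\inc(S_i)+\gamma_i<2\tau_i.
\end{equation}
In particular, $\tau_i>0$ and $\gamma_i/4<\tau_i/2$.

If $i<4$, choose $e\in X^*$ of delay $\tau_i$ and let
$I=[w(e)+\tau_i/2,\,w(e)+\tau_i)$. By Lemma~\ref{lem:basic}(ii), the endpoints
of $e$ are separated in $G_t(X^*)$ for all $t\in I$. By
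Theorem~\ref{thm:cuts}, the list contains a cut $C$ at a level in $I$ with
$e\in C\subseteq X^*$. Then $S_{i+1}=S_i\cup C$ is a subset of $R^*$ and so
belongs to $\mathcal{S}_{i+1}$. By Lemma~\ref{lem:basic}(iii),
\[
\inc(S_{i+1})\geq\inc(S_i)+\tau_i/2.
\]
The seeds are nested, so $\tau_0\geq\dots\geq\tau_4$. Hence
$\inc(S_4)\geq2\tau_4$, which contradicts~\eqref{eq:fail} for $i=4$.
\end{proof}

\section{Algorithms proving Theorems~\ref{thm:round} and~\ref{thm:cuts}}
\label{sec:alg}

\subsection{Rounding on a circle}

Assume the setting of Theorem~\ref{thm:round}. A \emph{half-edge} is a pair
$(v,e)$ with $e\in U$ and $v$ an endpoint of $e$. Its \emph{length} is $c(e)$,
so the half-edges have total length $L=2c(U)$. For $A\subseteq V$, let $H_t(A)$
be the set of half-edges $(v,e)$ with $v\in A$ and $w(e)\leq t$, and let
$a_t(A)$ be their total length. Note that $a_t(A)$ is additive over disjoint
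sets $A$ and nondecreasing in $t$.

Let $\mathcal{A}_t$ be the partition of $V$ into the components of $G_t(X_2)$.
If $t\leq t'$, $A\in\mathcal{A}_t$, and $A'\in\mathcal{A}_{t'}$, then $A$ is
either contained in $A'$ or disjoint from it. The same then holds for $H_t(A)$
and $H_{t'}(A')$. Thus
\[
\{H_t(A)\mid t\geq0,\ A\in\mathcal{A}_t\}
\]
is a laminar family. It can be computed efficiently, because only $O(m)$ levels
differ. A depth-first traversal of the family orders the half-edges so that each
member is consecutive. In this order, place the half-edges end to end as closed
arcs on a circle of circumference $L$.

A \emph{window} is a closed arc of length $\ell$. It \emph{selects} the set $Y$
of edges that have at least one half-edge entirely inside it. Clearly
$c(Y)\leq\ell$. The algorithm tries the $2|U|$ windows that start where a
half-edge starts, and returns the set $X=X_1\cup Y$ of largest gain.

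\subsection{Listing cuts}

Assume the setting of Theorem~\ref{thm:cuts}, and compute the orders $\Pi$
of~(F2). Call $f\in E'$ \emph{exposed at level $t$} if $w(f)\leq t<w(f)+d(f)$.
Then $G_t(X)$ arises from $G_t(\emptyset)$ by deleting the exposed edges of $X$.

For $\pi\in\Pi$ and $t\geq0$, build a maximal forest $F^\pi_t$ of
$G_t(\emptyset)$ greedily. First scan the edges of $G_t(\emptyset)$ that are not
exposed, and then the exposed ones, each group in the reverse of the order
$\pi$. For every $J\subseteq F^\pi_t$ with $|J|\leq4$, add to $\mathcal{L}$ the
set of edges of $G_t(\emptyset)$ whose endpoints are joined in $F^\pi_t$ by a
path with an odd number of edges from $J$.

The construction changes only when $t$ reaches one of the at most $2m$ values
$w(f)$ and $w(f)+d(f)$. Hence $\mathcal{L}$ has $O(m^2n^4)$ members and is
computed efficiently.

\section{Analysis of the algorithms}\label{sec:analysis}

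We repeatedly use that, for nonnegative numbers $x_1,\dots,x_k$ and $\alpha$,
\begin{equation}\label{eq:plus}
\sum_j(x_j-\alpha)^+\leq\Bigl(\sum_jx_j-\alpha\Bigr)^+.
\end{equation}
The rounding error is controlled by the potential
\[
\psi(t)=\sum_{A\in\mathcal{A}_t}\bigl(a_t(A)-\ell\bigr)^+\in[0,L].
\]

\begin{lemma}\label{lem:level}
Let $Y$ be selected by a window with a uniformly random starting point. For
every $t\geq0$,
\[
\mathbb{E}\bigl[\sigma_t(X_1\cup Y)-\sigma_t(X_1)\bigr]
\geq\frac{\ell}{L}\bigl(\sigma_t(X_2)-\sigma_t(X_1)\bigr)
-\frac{\psi(t+\tau)-\psi(t)}{L}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a component of $G_t(X_1)$. It is a disjoint union of sets
$A_1,\dots,A_k\in\mathcal{A}_t$. Let $N_Q$ be the number of components of
$G_t(X_1\cup Y)$ inside $Q$. We claim that
\begin{equation}\label{eq:oneQ}
L\cdot\mathbb{E}[N_Q-1]\geq(k-1)\ell
+\sum_{j=1}^k\bigl(a_t(A_j)-\ell\bigr)^+-\bigl(a_t(Q)-\ell\bigr)^+.
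\end{equation}
For $k=1$ both sides vanish, so let $k\geq2$.

An edge of $G_t(X_1)$ that leaves $A_j$ is absent from $G_t(X_2)$. It therefore
lies in $U$ and has a half-edge in $H_t(A_j)$. Such an edge exists because $Q$
is connected, so $H_t(A_j)\neq\emptyset$. Call $A_j$ \emph{covered} if the
window contains $H_t(A_j)$. Then $Y$ contains every edge of $G_t(X_1)$ that
leaves $A_j$, so $A_j$ is a component of $G_t(X_1\cup Y)$. If some $A_j$ is not
covered, then $Q$ contains at least one component besides the covered sets. Thus
\begin{equation}\label{eq:count}
\mathbb{E}[N_Q-1]\geq\sum_{j=1}^k\Pr[A_j\text{ is covered}]
-\Pr[\text{all $A_j$ are covered}].
\end{equation}

Since $H_t(A_j)$ forms a single arc,
$\Pr[A_j\text{ is covered}]=(\ell-a_t(A_j))^+/L$. The complement of $H_t(Q)$ in
the circle consists of open arcs whose lengths $x_1,x_2,\dots$ sum to
$L-a_t(Q)$. All $A_j$ are covered exactly if the complement of the window, an
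open arc of length $L-\ell>0$, lies in one of these arcs. By~\eqref{eq:plus},
\[
\Pr[\text{all $A_j$ are covered}]
=\frac1L\sum_i\bigl(x_i-(L-\ell)\bigr)^+
\leq\frac{(\ell-a_t(Q))^+}{L}.
\]
Substitute both expressions into~\eqref{eq:count}. Using
$(\ell-a)^+=\ell-a+(a-\ell)^+$ and $\sum_ja_t(A_j)=a_t(Q)$, we
obtain~\eqref{eq:oneQ}.

Now sum~\eqref{eq:oneQ} over all components $Q$ of $G_t(X_1)$. The first terms
on the right add up to $\ell(\sigma_t(X_2)-\sigma_t(X_1))$, and the second terms
add up to $\psi(t)$. Since $d\leq\tau$ on $U$, every edge of $G_t(X_1)$ is an
edge of $G_{t+\tau}(X_2)$. Hence each $Q$ lies inside a set of
$\mathcal{A}_{t+\tau}$, and~\eqref{eq:plus} gives
\[
\sum_Q\bigl(a_t(Q)-\ell\bigr)^+
\leq\sum_{A\in\mathcal{A}_{t+\tau}}\bigl(a_t(A)-\ell\bigr)^+
\leq\psi(t+\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $M=\max_{e\in E'}(w(e)+d(e))$. Levels $t\geq M$ do not contribute to any
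gain. Moreover,
\[
\int_0^M\bigl(\psi(t+\tau)-\psi(t)\bigr)\,dt
=\int_M^{M+\tau}\psi(t)\,dt-\int_0^\tau\psi(t)\,dt\leq\tau L.
\]
Integrating Lemma~\ref{lem:level} over $[0,M]$ therefore yields
\[
\mathbb{E}[g(X_1\cup Y)]-g(X_1)
\geq\frac{\ell}{2c(U)}\bigl(g(X_2)-g(X_1)\bigr)-\tau.
\]
Some window does at least as well as this expectation. Slide it forward until it
starts where a half-edge starts. Every half-edge that was entirely inside it
remains so, and $g$ is nondecreasing. Hence one of the windows tried by the
algorithm meets the bound.
\end{proof}

For Theorem~\ref{thm:cuts} we need an exchange argument for forests.

\begin{lemma}\label{lem:forest}
Let $F$ be a maximal forest of a graph $(V,K)$, let $Z\subseteq K$, and put
\[
s=|F\cap Z|-\bigl(\sigma(K\setminus Z)-\sigma(K)\bigr).
\]
Then $s\geq0$. If the endpoints of $e\in K$ lie in different components of
$(V,K\setminus Z)$, then $(V,K)$ has a cut $C$ with $e\in C\subseteq Z$ and
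$|C\cap F|\leq s+1$.
\end{lemma}

\begin{proof}
Extend $F\setminus Z$ to a maximal forest $F'$ of $(V,K\setminus Z)$. We have
$|F'|=n-\sigma(K\setminus Z)$ and $|F\setminus Z|=n-\sigma(K)-|F\cap Z|$. So
exactly $s$ edges are added, and $s\geq0$. Next, extend $F'$ by edges of $F$ to
a maximal forest $F''$ of $(V,K)$. Then $|F\setminus F''|=|F''\setminus F|=s$.

The path in $F''$ between the endpoints of $e$ contains an edge $f\notin F'$.
Deleting $f$ splits a tree of $F''$ in two. Let $W$ be the vertex set of one
part, and let $C$ be the set of edges of $K$ that leave $W$. Then $e\in C$. No
edge of $F'$ leaves $W$, so $W$ is a union of components of $(V,K\setminus Z)$,
and $C\subseteq Z$. Finally, $f$ is the only edge of $F''$ in $C$, so
$C\cap F\subseteq\{f\}\cup(F\setminus F'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
The vector $y$ of~(F2) satisfies
\[
y(X)\leq\lambda c(X)+\Lambda(\lambda)=g(X)+\gamma_\lambda(X).
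\]
Hence some $\pi\in\Pi$ has $y^\pi(X)-g(X)\leq\gamma_\lambda(X)$. Fix this order
and write $F_t=F^\pi_t$.

Let $f\in E'$. If $f$ is not exposed at level $t$, then
$G_t(P_f\cup\{f\})=G_t(P_f)$. If $f$ is exposed, then these two graphs differ
only in $f$, and the edges scanned before $f$ in the construction of $F_t$ are
exactly those of $G_t(P_f\cup\{f\})$. Thus
$\sigma_t(P_f\cup\{f\})-\sigma_t(P_f)$ equals $1$ if $f$ is exposed and belongs
to $F_t$, and equals $0$ otherwise.

Let $Z_t$ be the set of edges of $X$ that are exposed at level $t$. Integrating
over $t$ and summing over $f\in X$ gives
$y^\pi(X)=\int_0^\infty|F_t\cap Z_t|\,dt$. The integers
$s_t=|F_t\cap Z_t|-(\sigma_t(X)-\sigma_t(\emptyset))$ therefore satisfy
\[
\int_0^\infty s_t\,dt=y^\pi(X)-g(X)\leq\gamma_\lambda(X).
\]
They are nonnegative by Lemma~\ref{lem:forest}. As $I$ is longer than
$\gamma_\lambda(X)/4$, some $t\in I$ has $s_t\leq3$. Applied to
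$G_t(\emptyset)$, $F_t$, and $Z_t$, Lemma~\ref{lem:forest} provides a cut $C$ at
level $t$ with $e\in C\subseteq X$ and $|C\cap F_t|\leq4$. An edge of
$G_t(\emptyset)$ lies in $C$ exactly if the path in $F_t$ between its endpoints
crosses $C$ an odd number of times. So $C$ is the set listed for
$J=C\cap F_t$.
\end{proof}

\section{A $2$-approximation for the budget version}\label{sec:budget}

Let $\theta=\val(\emptyset)+\Delta$, and let $R^*$ now be a cheapest set with
$\val(R^*)\geq\theta$. Our algorithm includes a minimum-cost cut of $G$ among
its candidates. This cut is optimal if $R^*$ disconnects $G$, so we may assume
that $G-R^*$ is connected.

Here the rounding error has to be paid for by the cost of the seed rather than
by its value. We therefore let the caps depend on a cost threshold. Let
$w_{\max}$ be the largest weight. For a seed $S$, an integer $\kappa\geq0$, and
$e\in E'$, let $r(e)$ be the least $t\geq w(e)$ such that $t=w_{\max}$ or every
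cut at level $t$ containing $e$ costs more than $\kappa$. The minimum cost of
such a cut is nondecreasing in $t$ and changes only at edge weights, so $r(e)$
is an edge weight. For $\tau\in\mathcal{D}$, let $\mathcal{I}(S,\kappa,\tau)$ be
the capped instance with seed $S$ and caps
\[
d(e)=r(e)-w(e)+\tau.
\]
For fixed $S$, the function $r$ is determined by comparing $\kappa$ with at most
$m^2$ minimum cut values. Hence there are $O(m^4)$ distinct instances
$\mathcal{I}(S,\kappa,\tau)$, and they can be listed efficiently.

Suppose that the remaining demand $\rho=\theta-\val(S)$ satisfies
$0<\rho\leq g(E')$. By Lemma~\ref{lem:basic}(ii), the upper bound holds whenever
the instance is faithful. Define the \emph{price of the instance} as the largest
$\lambda$ at which some maximizer has gain at least $\rho$. It exists and is
positive, because maximizers have gain $g(E')$ at small positive prices and gain
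$0$ at large ones. Let $X_1$ and $X_2$ be the smallest and the largest maximizer
at $\lambda$. Since $X_1$ is contained in the maximizers at slightly higher
prices, $g(X_1)<\rho\leq g(X_2)$. In particular, $\lambda$ is a breakpoint.

To \emph{complete} the instance, put
\[
U=X_2\setminus X_1,\qquad\tau'=\max_{e\in U}d(e),\qquad
\ell=\frac{2}{\lambda}\bigl(\rho-g(X_1)+\tau'\bigr).
\]
If $\ell\geq2c(U)$, let $X=X_2$. Otherwise obtain $X$ from
Theorem~\ref{thm:round}, with $\tau'$ in place of $\tau$. In both cases
$c(X)\leq c(X_1)+\ell$ and $g(X)\geq\rho$. We output $S\cup X$, which satisfies
$\val(S\cup X)\geq\theta$ by Lemma~\ref{lem:basic}(i).

\begin{lemma}\label{lem:bcomplete}
If $\mathcal{I}(S,\kappa,\tau)$ is faithful, $\val(S)<\theta$, and $\lambda$ is
the price of the instance, then
\[
c(S\cup X)\leq2c(R^*)-c(S)
+\frac{2}{\lambda}\bigl(\lambda\kappa+\tau-\gamma_\lambda(X^*)\bigr).
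\]
\end{lemma}

\begin{proof}
We first show that $\tau'\leq\lambda\kappa+\tau$. Let $e\in U$ and
$t\in[w(e),r(e))$. There is a cut $C$ at level $t$ with $e\in C$ and
$c(C)\leq\kappa$. Since $t<w_{\max}$, this cut shows that $r(f)>t$ for every
$f\in C$. So for $t'\in[w(e),t]$, no edge of $C$ is in $G_{t'}(X_1\cup C)$, and
this graph separates the endpoints of $e$. In $G_{t'}(X_1)$ they are joined by
$e$. As $X_1$ is a maximizer,
\[
t-w(e)\leq g(X_1\cup C)-g(X_1)\leq\lambda c(C)\leq\lambda\kappa.
\]
Hence $r(e)-w(e)\leq\lambda\kappa$, which gives the bound on $\tau'$.

Next, $\rho\leq g(X^*)$ and $g(X_1)=\Lambda(\lambda)+\lambda c(X_1)$ imply
$\rho-g(X_1)\leq\lambda c(X^*)-\lambda c(X_1)-\gamma_\lambda(X^*)$. Therefore
\[
c(X)\leq c(X_1)+\ell\leq2c(X^*)
+\frac{2}{\lambda}\bigl(\tau'-\gamma_\lambda(X^*)\bigr).
\]
Add $c(S)$ and substitute $c(X^*)=c(R^*)-c(S)$.
\end{proof}

\begin{lemma}\label{lem:mono}
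Let $S\subseteq S'\subseteq R^*$ with $\val(S')<\theta$. If
$\mathcal{I}(S,\kappa,\tau)$ is faithful and has price $\lambda$, then
$\mathcal{I}(S',\kappa,\tau)$ is faithful and has price at least $\lambda$.
\end{lemma}

\begin{proof}
Write $d'$, $w'_X$, and $g'$ for the data of the second instance. Enlarging the
seed makes no cut more expensive, so $d'\geq d$ on $E\setminus S'$. This proves
faithfulness.

At price $\lambda$, let $X$ be a maximizer of the first instance with
$\phi(w_X)\geq\theta$, and let $X'$ be any maximizer of the second. Put
$Y=X\cap(X'\cup S')$ and $Y'=X'\cup(X\setminus S')$. Then
$w_Y=w_X\wedge w'_{X'}$ and $w'_{Y'}\geq w_X\vee w'_{X'}$. By~\eqref{eq:super}
and the optimality of $X$,
\[
g'(Y')-g'(X')\geq g(X)-g(Y)\geq\lambda c(X\setminus Y)
=\lambda c(Y'\setminus X').
\]
So $Y'$ is a maximizer of the second instance at price $\lambda$. It meets the
demand, because $\phi(w'_{Y'})\geq\phi(w_X)\geq\theta$.
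\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
We generate seeds in stages $\mathcal{S}_0=\{\emptyset\},\dots,\mathcal{S}_4$ as
before. A set $S\in\mathcal{S}_i$ with $\val(S)\geq\theta$ is recorded as a
candidate. For any other $S\in\mathcal{S}_i$, we go through the distinct
instances $\mathcal{I}(S,\kappa,\tau)$ with $g(E')\geq\rho$ and record their
completions. If $i<4$, we also compute the list of Theorem~\ref{thm:cuts} for
each of these instances at its price, and add $S\cup C$ to $\mathcal{S}_{i+1}$
for every listed $C$. We return a cheapest candidate. This algorithm is
efficient, and all candidates are feasible.

Suppose that every candidate costs more than $2c(R^*)$, and let
$S\in\mathcal{S}_i$ be a subset of $R^*$. Then $\val(S)<\theta$. By
Lemma~\ref{lem:bcomplete}, each faithful instance $\mathcal{I}(S,\kappa,\tau)$
and its price $\lambda$ satisfy
\begin{equation}\label{eq:bfail}
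\tfrac12\lambda c(S)+\gamma_\lambda(X^*)<\lambda\kappa+\tau.
\end{equation}
Call $(\kappa,\tau)$ \emph{balanced} for $S$ if $\mathcal{I}(S,\kappa,\tau)$ is
faithful and its price satisfies $\tau\leq\lambda\kappa$. The pair $(c(E),0)$ is
balanced, since it gives $r(e)=w_{\max}$ for all $e$. Let $\kappa(S)$ be the
least $\kappa$ that occurs in a balanced pair. Applying~\eqref{eq:bfail} to such
a pair gives
\begin{equation}\label{eq:kappa}
c(S)<4\kappa(S).
\end{equation}
In particular, $\kappa(S)\geq1$.

Now let $i<4$ and $\kappa=\kappa(S)-1$. The least $\tau\geq0$ that makes the
instance with this $\kappa$ faithful is
\[
\tau=\max_{e\in X^*}\bigl(w(e)+d^*(e)-r(e)\bigr)^+\in\mathcal{D}.
\]
The pair $(\kappa,\tau)$ is not balanced, so $\tau>\lambda\kappa\geq0$,
and~\eqref{eq:bfail} gives $\gamma_\lambda(X^*)<2\tau$. Let $e$ attain the
maximum, and let $I=[r(e),r(e)+\tau)$. Since $r(e)+\tau=w(e)+d^*(e)$, the
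endpoints of $e$ are separated in $G_t(X^*)$ for all $t\in I$. By
Theorem~\ref{thm:cuts}, the list contains a cut $C$ at a level $t\geq r(e)$ with
$e\in C\subseteq X^*$. As $r(e)<w(e)+d^*(e)\leq w_{\max}$, the definition of
$r(e)$ yields $c(C)>\kappa$, that is, $c(C)\geq\kappa(S)$.

Starting from $S_0=\emptyset$, we thus obtain nested subsets
$S_i\in\mathcal{S}_i$ of $R^*$ with $c(S_{i+1})\geq c(S_i)+\kappa(S_i)$. By
Lemma~\ref{lem:mono}, a pair that is balanced for $S_i$ is balanced for
$S_{i+1}$. So $\kappa(S_0)\geq\dots\geq\kappa(S_4)$, and
$c(S_4)\geq4\kappa(S_4)$. This contradicts~\eqref{eq:kappa}.
\end{proof}

\section{A $4$-approximation for metric TSP interdiction}\label{sec:tsp}

Let $\TSP(R)$ be the least weight of a closed walk in $G-R$ through all
vertices. Metric TSP interdiction maximizes $\TSP(R)$ over interdiction sets. We
use the reduction of Zenklusen~\cite{Zen15}.

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
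Such a walk contains a spanning tree, and traversing a spanning tree twice gives
such a walk. Hence $\val\leq\TSP\leq2\val$. If $R$ is the set from
Theorem~\ref{thm:main} and $R'$ is any interdiction set, then
\[
\TSP(R)\geq\val(R)\geq\tfrac12\val(R')\geq\tfrac14\TSP(R').\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AACR22} H.~Aissi, S.~Attias, D.~Q. Chen, and R.~Ravi.
Unit perturbations in budgeted spanning tree problems.
arXiv:2203.03697, 2022.

\bibitem{CQX20} C.~Chekuri, K.~Quanrud, and C.~Xu.
LP relaxation and tree packing for minimum $k$-cut.
\emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem{CT26} Y.~Cong and K.~Tian.
A Lagrangian approach to interdiction of linear minimization problems.
arXiv:2604.23334, 2026.

\bibitem{Edm70} J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, 1970.

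\bibitem{EKLN07} R.~Engelberg, J.~K\"onemann, S.~Leonardi, and J.~Naor.
Cut problems in graphs with a budget constraint.
\emph{J. Discrete Algorithms}, 5:262--279, 2007.

\bibitem{FI03} L.~Fleischer and S.~Iwata.
A push-relabel framework for submodular function minimization and applications
to parametric optimization.
\emph{Discrete Appl. Math.}, 131, 2003.

\bibitem{FS99} G.~N. Frederickson and R.~Solis-Oba.
Increasing the weight of minimum spanning trees.
\emph{J. Algorithms}, 33:244--266, 1999.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HOY24} C.-C. Huang, N.~Obscura Acosta, and S.~Yingchareonthawornchai.
An FPTAS for connectivity interdiction. In \emph{IPCO}, 2024.

\bibitem{Kar00} D.~R. Karger.
Minimum cuts in near-linear time. \emph{J. ACM}, 47, 2000.

\bibitem{LS17} A.~Linhares and C.~Swamy.
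Improved algorithms for MST and metric-TSP interdiction.
In \emph{ICALP}, 2017. arXiv:1706.00034.

\bibitem{LWWY26} J.~Luo, C.~Wang, C.~Wang, and W.~Yu.
Two $(2+\epsilon)$-approximation algorithms for minimum spanning tree
interdiction. arXiv:2611.24526, 2026.

\bibitem{Man18} P.~Manurangsi.
Inapproximability of maximum biclique problems, minimum $k$-cut and densest
at-least-$k$-subgraph from the Small Set Expansion Hypothesis.
\emph{Algorithms}, 11, 2018.

\bibitem{ORS25} R.~Ostrovsky, Y.~Rabani, and Y.~Siman Tov.
Budget and profit approximations for spanning tree interdiction.
In \emph{APPROX/RANDOM}, 2025. arXiv:2507.19178.

\bibitem{Sah75} S.~Sahni.
Approximate algorithms for the 0/1 knapsack problem. \emph{J. ACM}, 22, 1975.

\bibitem{SV95} H.~Saran and V.~V. Vazirani.
Finding $k$ cuts within twice the optimal. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem{Tho08} M.~Thorup.
Minimum $k$-way cuts via deterministic greedy tree packing.
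In \emph{STOC}, 2008.

\bibitem{WF24} N.~Weninger and R.~Fukasawa.
Interdiction of minimum spanning trees and other matroid bases.
arXiv:2407.14906, 2024.

\bibitem{Zen15} R.~Zenklusen.
An $O(1)$-approximation for minimum spanning tree interdiction.
In \emph{FOCS}, 2015. arXiv:1508.01448.

\end{thebibliography}

\appendix
\section{Details on fact (F2)}\label{app:orders}

By Edmonds~\cite{Edm70}, the vectors $y^\pi$ are the vertices of the base
polytope
\[
\mathcal{B}=\{y\in\mathbb{R}^{E'}\mid y(X)\geq g(X)
\text{ for all }X\subseteq E',\ y(E')=g(E')\},
\]
and the greedy algorithm optimizes linear functions over $\mathcal{B}$. His
min-max theorem, applied to $\lambda c-g$, states that
$\Lambda(\lambda)=\min_{y\in\mathcal{B}}\sum_e(y(e)-\lambda c(e))^+$. With one
additional variable per edge, this minimization is a linear program. By the
equivalence of optimization and separation and the algorithmic Carath\'eodory
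theorem~\cite[Chapter~6]{GLS88}, we can efficiently find an optimal $y$ and
write it as a convex combination of at most $m+1$ vertices of $\mathcal{B}$.

It remains to recover an order from a vertex $v$. Call $Z\subseteq E'$
\emph{tight} if $v(Z)=g(Z)$. By supermodularity, a union of tight sets is tight.
If $v=y^\pi$, then all prefixes of $\pi$ are tight. Hence any tight set
$Z\neq E'$ stays tight when the first element of $\pi$ outside $Z$ is added. By
trying all elements at each step, we can therefore grow $\emptyset$ to $E'$
through tight sets, one element at a time. The resulting order $\pi'$ has only
tight prefixes, so $y^{\pi'}=v$.

\end{document}
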